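\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand\bR{\mathbb{R}}
\newcommand\bN{\mathbb{N}}
\newcommand\E{\mathbb{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cG{\mathcal{G}}
\newcommand\cH{\mathcal{H}}
\newcommand\cT{\mathcal{T}}
\newcommand\cU{\mathcal{U}}
\newcommand\cV{\mathcal{V}}
\newcommand\cW{\mathcal{W}}
\newcommand\cX{\mathcal{X}}
\newcommand\cY{\mathcal{Y}}
\newcommand\frZ{\mathfrak{Z}}
\newcommand\frz{\mathfrak{z}}
\newcommand\1{\mathbf{1}}
\newcommand\eps{\varepsilon}

\begin{document}

\title[Filter stability for null recurrent signals]
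{On the stability of the filter for null recurrent signals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nonlinear filter of an aperiodic positive Harris recurrent signal with
nondegenerate observations is known to forget its initial condition. We extend
this theorem to Harris recurrent signals without an invariant probability
measure, provided the time spent up to time $n$ in a set of finite invariant
measure is not $O(\log n)$. Recurrence alone is not enough: for a family of
recurrent chains observed in Gaussian noise, this condition is necessary and
sufficient for stability at all noise levels. The results apply to jump
diffusions with correlated noises and common jumps. In particular, the filter
of a $d$-dimensional Wiener process is stable for every locally bounded
observation function if and only if $d\leq2$.
\end{abstract}

\maketitle

\section{Introduction}

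This paper is about the long time behaviour of the optimal filter when the
signal has no stationary distribution. The model to keep in mind is a process
$(X_t,Y_t)_{t\geq0}$ in $\bR^d\times\bR^{d'}$ governed by
\begin{equation}\label{system}
\begin{split}
dX_t&=b(X_t)\,dt+\sigma(X_t)\,dW_t+\rho(X_t)\,dV_t\\
&\quad+\int_{\frZ_0}\eta(X_{t-},\frz)\,\tilde N_0(d\frz,dt)
+\int_{\frZ_1}\xi(X_{t-},\frz)\,\tilde N_1(d\frz,dt),\\
dY_t&=B(X_t)\,dt+dV_t+\int_{\frZ_1}\frz\,\tilde N_1(d\frz,dt),\qquad Y_0=0.
\end{split}
\end{equation}
Here $W$ and $V$ are Wiener processes, and $\tilde N_0$, $\tilde N_1$ are
compensated Poisson random measures with $\sigma$-finite characteristic
measures $\nu_0$, $\nu_1$ on a separable measurable space $\frZ_0$ and on
$\frZ_1=\bR^{d'}\setminus\{0\}$. The four noises and $X_0$ are independent.
This is the model of Germ and Gy\"ongy \cite{GG}, with coefficients depending
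only on the signal $X$. We treat it together with general partially observed
Markov chains in discrete time.

The filter $\pi^\mu_t$ is the conditional distribution of $X_t$ given
$\{Y_s:s\leq t\}$, calculated under the hypothesis that $X_0$ has law $\mu$.
As $\mu$ is rarely known, one wants the filter to be \emph{stable}, that is,
\begin{equation}\label{stable}
\lim_{t\to\infty}\|\pi^\mu_t-\pi^{\mu'}_t\|=0\quad\text{(a.s.)\quad
for all initial laws $\mu$, $\mu'$},
\end{equation}
where $\|\cdot\|$ is the total variation norm. One of the two fundamental
problems on stability singled out by van Handel in \cite{H1} is to find
conditions on the signal which give stability whatever the observations are.
The guiding expectation is that a signal which forgets its initial condition
passes this property on to the filter.

For signals with an invariant probability measure the problem has a long
history, see \cite{CLH}. The early results of Kunita \cite{Ku} and of Ocone and
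Pardoux \cite{OP} rest on an exchange of an intersection and a supremum of
$\sigma$-algebras, which was shown in \cite{BCL} to be invalid in general.
Exponential stability under strong mixing conditions was obtained in \cite{AZ}.
Van Handel \cite{H2} justified the exchange, and proved \eqref{stable}, for
every aperiodic positive Harris recurrent signal with nondegenerate
observations. This was extended to more general dependence between signal and
observation in \cite{TH1} and to infinite dimensional systems in \cite{TH2},
while \cite{H4} shows that triviality of the tail $\sigma$-algebra of a
stationary signal does not justify the exchange. The invariant probability
measure is essential in \cite{H2,TH1,TH2}, where the signal given the
observations is studied as a stationary Markov chain in a random environment.

Many signals used in practice, random walks for instance, have no invariant
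probability measure. For nonlinear models of this kind, stability has been
derived from the observations being informative. In \cite{BO,GLM,H1} the
observation function is invertible, at least at large scales, and in
\cite{H3,MY} observability conditions are imposed. The recent papers \cite{Me}
and \cite{NP} deal with finite state and with linear models. However, by
Orey's theorem an aperiodic Harris recurrent chain forgets its initial
condition in total variation also when it is null recurrent. To our knowledge
it has been an open question whether the filter inherits this property, even
for a planar Wiener process observed in white noise.

We answer this question. The filter is stable for all nondegenerate
observations if the number of visits to a set of finite invariant measure up to
time $n$ is not $O(\log n)$ (Theorem \ref{th main}). This contains the positive
Harris recurrent case. Without the condition the answer is negative, and in a
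natural family of recurrent chains the condition is exactly what is needed
(Theorem \ref{th sharp}). For the system \eqref{system} we obtain stability for
centred, square integrable L\'evy signals with a nondegenerate independent
Gaussian part in dimensions one and two, with any locally bounded $B$. In every
dimension $d\geq3$ there is a bounded smooth $B$ for which the filter of a
Wiener process is unstable (Theorems \ref{th jump} and \ref{th Polya}).

Part of our argument parallels the reference probability method as it is used in
\cite{GG}. There a change of measure makes the observation $\sigma$-algebra a
supremum of independent $\sigma$-algebras, and conditional expectations are
calculated by cutting it at deterministic times and discarding independent
pieces. We use the reference measure to construct random times at which the
same kind of cut can be made under the original measure. These times are not
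observed. We then show that the information about the first $k$ of them
contained in the remote future of the signal is additive in $k$, and is at most
of the order of the logarithm of the $k$-th time. Hence it vanishes if these
times are not too sparse. The last step adapts the entropy method for random
walks on groups, due to Avez \cite{Av}, Derriennic \cite{De} and Kaimanovich
and Vershik \cite{KV}; see \cite{BC} for random graphs. The random times come
from a variant of the splitting technique of \cite{AN,Nu}.

The results are stated in Section \ref{sec results}. Section \ref{sec prelim}
contains the entropy argument, and the remaining three sections contain the
proofs of the theorems.

A few words on notation. We write $\bN=\{1,2,\dots\}$ and
$\mu(\varphi)=\int\varphi\,d\mu$, and
$\|\mu\|=\sup_{|\varphi|\leq1}|\mu(\varphi)|$, so that singular probability
measures are at distance $2$. Equivalence of measures is denoted by $\sim$, and
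$\lambda^n$ is the $n$-fold product of $\lambda$. All $\sigma$-algebras of
events are completed, and $\cG\vee\cH$ is the one generated by $\cG$ and $\cH$.
The observations up to time $t\leq\infty$ generate $\cF^Y_t$.

\section{Formulation of the main results}\label{sec results}

We begin with discrete time. Let $E$ and $F$ be Polish spaces and let $K$ be a
probability kernel from $E$ to $E\times F$. Under $P_\mu$ the variable $X_0$
has law $\mu$, and
$$
P_\mu(X_{n+1}\in dx',\,Y_{n+1}\in dy\,|\,\cF_n)=K(X_n;dx',dy),\qquad n\geq0,
$$
where $\cF_n=\sigma(X_0,\dots,X_n,Y_1,\dots,Y_n)$. The signal $X$ is a Markov
chain with kernel $S(x,dx')=K(x;dx',F)$. The filter is
$\pi^\mu_n=P_\mu(X_n\in\cdot\,|\cF^Y_n)$, and $\Lambda_\mu$ denotes the law of
$(Y_n)_{n\geq1}$ under $P_\mu$.

\begin{assumption}\label{as ref}
There are a probability measure $\lambda$ on $F$ and a Borel function
$g:E\times E\times F\to(0,\infty)$ such that
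$$
K(x;dx',dy)=g(x,x',y)\,S(x,dx')\,\lambda(dy)\quad\text{for all $x\in E$}.
$$
\end{assumption}

This includes the nondegeneracy condition of \cite{H2}, where $g$ depends only
on $(x',y)$. It makes $P_\mu$ equivalent on each $\cF_n$ to a reference measure
under which the signal keeps its law, and the $Y_n$ are independent of it and
of each other, with law $\lambda$. In particular,
\begin{equation}\label{product}
P_\mu\big((X_n,Y_1,\dots,Y_n)\in\cdot\,\big)\sim\mu S^n\otimes\lambda^n.
\end{equation}
Since densities of kernels on Polish spaces can be chosen jointly measurable,
Assumption \ref{as ref} holds as soon as
$K(x;\cdot)\sim S(x,\cdot)\otimes\lambda$ for every $x$.

Recall that $S$ is Harris recurrent if it has a $\sigma$-finite invariant
measure $\kappa\neq0$ such that, from every starting point, each set of
positive measure is almost surely visited infinitely often. It is null
recurrent if $\kappa(E)=\infty$. Set
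$$
L_n(D)=\sum_{k=1}^n\1_D(X_k).
$$

\begin{assumption}\label{as rec}
The kernel $S$ is aperiodic and Harris recurrent, and for some Borel set $D$
with $\kappa(D)<\infty$ and some initial law
\begin{equation}\label{log}
\limsup_{n\to\infty}\frac{L_n(D)}{\log n}=\infty
\quad\text{with positive probability}.
\end{equation}
\end{assumption}

In the positive recurrent case \eqref{log} holds with $D=E$.

\begin{theorem}\label{th main}
Under Assumptions \ref{as ref} and \ref{as rec} the laws $\Lambda_\mu$ are
mutually equivalent, for every $\mu$ we have
\begin{equation}\label{exchange}
\bigcap_{n\geq0}\big(\cF^Y_\infty\vee\sigma(X_k:k\geq n)\big)=\cF^Y_\infty
\quad\text{under $P_\mu$},
\end{equation}
and for all $\mu$, $\mu'$ almost surely
$\lim_{n\to\infty}\|\pi^\mu_n-\pi^{\mu'}_n\|=0$.
\end{theorem}

Condition \eqref{log} can be checked on the transition probabilities. A Borel
set $D$ is called small if $S^l(x,\cdot)\geq\delta\vartheta$ for all $x\in D$,
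with some $l\in\bN$, $\delta>0$ and a probability measure $\vartheta$.

\begin{proposition}\label{prop Green}
Let $S$ be aperiodic and Harris recurrent. If for a small set $D$ and an
initial law $\mu$
\begin{equation}\label{Green}
\limsup_{n\to\infty}\frac1{\log n}\sum_{k=1}^n\mu S^k(D)>0,
\end{equation}
then Assumption \ref{as rec} holds.
\end{proposition}

The upper limit in \eqref{Green} need only be positive. This matters for planar
random walks, for which the sum is exactly of order $\log n$.

To see that \eqref{log} is sharp, let $p_1\geq p_2\geq\dots$ be positive
numbers with sum one. Let $\zeta_n$ and $\gamma_n$, $n\geq1$, be independent
random variables, where $P(\zeta_n=l)=p_l$ and $\gamma_n$ is standard normal.
For $\eps>0$ consider
\begin{equation}\label{counter}
R_n=\begin{cases}R_{n-1}-1&\text{if }R_{n-1}\geq2,\\
\zeta_n&\text{if }R_{n-1}=1,\end{cases}
\qquad X_n=(R_n,\zeta_n),\qquad Y_n=\zeta_n+\eps\gamma_n.
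\end{equation}
One can think of a server which is offered a job of length $\zeta_n$ at time
$n$ and accepts it only when it is free. The lengths of all offered jobs are
observed with noise. The signal is an irreducible, aperiodic and recurrent
chain on $\bN^2$, since the state $(1,1)$ is entered with probability $p_1$
whenever $R=1$. Assumption \ref{as ref} clearly holds, and the law of the
observations does not depend on the initial condition. We write $\pi^r_n$ for
the filter with $X_0=(r,1)$.

\begin{theorem}\label{th sharp}
The filter of \eqref{counter} is stable for every $\eps>0$ if and only if
Assumption \ref{as rec} holds. If the assumption fails, then there is
$\eps_0\in(0,\infty]$ such that for $0<\eps<\eps_0$
\begin{equation}\label{unstable}
\lim_{N\to\infty}\,\inf_{n\geq0}\,\E\|\pi^1_n-\pi^N_n\|=2.
\end{equation}
\end{theorem}

\begin{remark}\label{rem examples}
The following two examples are verified at the end of Section \ref{sec sharp}.
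\begin{enumerate}[(i)]
\item Let $p_n$ be proportional to $n^{-1}(\log(n+1))^{-1-a}$. If $a\geq1$, the
filter is stable for every $\eps>0$. If $0<a<1$, then \eqref{unstable} holds
for every $\eps>0$.
\item If $P(\zeta_1>n)=(c+o(1))\log\log\log n/\log n$ with $c>0$, then for
$D=\{1\}\times\bN$ the upper limit in \eqref{log} is almost surely $1/c$, and
\eqref{unstable} holds for small $\eps$. Thus in Theorem \ref{th main} it is
not enough that this upper limit is large.
\end{enumerate}
\end{remark}

We return to the system \eqref{system}.

\begin{assumption}\label{as SDE}
The functions $b$, $\sigma$, $\rho$ are Lipschitz continuous, and so are
$\eta$ and $\xi$ as maps from $\bR^d$ into $L_2(\nu_0)$ and $L_2(\nu_1)$. The
function $B$ is Borel and locally bounded, and
$\int|\frz|^2\nu_1(d\frz)<\infty$. Moreover, one of the following holds:
\begin{enumerate}[(i)]
\item $\rho=0$ and $\xi=0$;
\item $\sigma$, $\rho$, $\eta$, $\xi$ do not depend on $x$, and
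$\sigma\sigma^*$ is invertible.
\end{enumerate}
\end{assumption}

In continuous time $\pi^\mu_t$ denotes the weakly cadlag version of the filter,
see \cite[Lemma 3.4]{GG}.

\begin{theorem}\label{th jump}
Suppose that Assumption \ref{as SDE} holds and that the chain
$(X_n)_{n=0,1,\dots}$ satisfies Assumption \ref{as rec}. Then the laws of
$(Y_t)_{t\geq0}$ for different initial laws are equivalent, and \eqref{stable}
holds.
\end{theorem}

\begin{theorem}\label{th Polya}
\begin{enumerate}[(i)]
\item If $d\leq2$, $b=0$ and Assumption \ref{as SDE} holds with alternative
{\rm(ii)}, then \eqref{stable} holds.
\item Let $d\geq3$, $d'=d^2$, $X_t=X_0+W_t$ and
$$
dY_t=B(X_t)\,dt+dV_t,\qquad B(x)=\frac{xx^*}{1+|x|^2}.
$$
Then for every $\delta>0$ there are initial laws $\mu$, $\mu'$, giving the same
law to $Y$, such that $\E\|\pi^\mu_t-\pi^{\mu'}_t\|\geq2-\delta$ for all
$t\geq0$.
\end{enumerate}
\end{theorem}

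\begin{remark}
In both counterexamples the two initial laws give the same law to $Y$, so the
filter of a mixture is the mixture of the filters. Hence stability fails also
for the equivalent laws $(2\mu+\mu')/3$ and $(\mu+2\mu')/3$. We do not claim
that \eqref{log} is necessary for each individual signal outside the family
\eqref{counter}. The observation function in \eqref{counter} is linear, hence
unbounded, and we do not know whether \eqref{log} can be weakened for recurrent
signals when only bounded observation functions in Gaussian noise are allowed.
\end{remark}

\section{Preliminaries}\label{sec prelim}

Conditional expectations will be calculated with the following elementary
lemma. Its first part is a variant of \cite[Lemma 3.1]{GG}.

\begin{lemma}\label{lem proj}
Let $\cG$ and $\cH$ be independent $\sigma$-algebras.
\begin{enumerate}[(i)]
\item If $\zeta$ and $\zeta'$ are bounded and measurable with respect to $\cG$
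and $\cH$, respectively, then for $\sigma$-algebras $\cG'\subset\cG$ and
$\cH'\subset\cH$
$$
\E(\zeta\zeta'|\cG'\vee\cH')=\E(\zeta|\cG')\,\E(\zeta'|\cH').
$$
\item If $\sigma$-algebras $\cG_N\subset\cG$ decrease to $\cG_\infty$, then
$\bigcap_N(\cG_N\vee\cH)=\cG_\infty\vee\cH$.
\end{enumerate}
\end{lemma}

\begin{proof}
The two sides in (i) have the same integral over $G\cap H$ for $G\in\cG'$,
$H\in\cH'$, and these sets form a $\pi$-system generating $\cG'\vee\cH'$. By
(i) and reverse martingale convergence, the conditional expectation of
$\zeta\zeta'$ given $\bigcap_N(\cG_N\vee\cH)$ is $\E(\zeta|\cG_\infty)\zeta'$,
which is $\cG_\infty\vee\cH$-measurable. Such products span a dense subspace of
$L_1(\cG\vee\cH)$, and (ii) follows.
\end{proof}

For the partial sums $\tau_k$ of independent identically distributed
$\bN$-valued random variables, with $\tau_0=0$, set
\begin{equation}\label{chi}
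\chi=\liminf_{k\to\infty}k^{-1}\log\tau_k\in[0,\infty].
\end{equation}

\begin{lemma}\label{lem chi}
The variable $\chi$ is almost surely constant. It is zero if
$$
\liminf_{n\to\infty}P(\tau_1>n)\log n<\infty.
$$
\end{lemma}

\begin{proof}
Omitting finitely many summands does not change $\chi$, so Kolmogorov's
zero-one law applies. Suppose that $P(\tau_1>n)\leq A/\log n$ along a sequence
$n\to\infty$. For $\delta>0$ and $k=\lceil\delta^{-1}\log n\rceil$ we have along
this sequence
$$
P(\tau_k\leq kn)\geq(1-A/\log n)^k\to e^{-A/\delta}.
$$
Thus with positive probability infinitely many of these events occur, and then
$\chi\leq\delta$. Hence the constant $\chi$ is at most $\delta$ for every
$\delta>0$.
\end{proof}

For a random variable $\zeta$ with countably many values and a $\sigma$-algebra
$\cG$ we write
$$
[\zeta|\cG]=\sum_z\1_{\zeta=z}\,P(\zeta=z|\cG)
$$
for the conditional probability of the value actually taken. It lies almost
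surely in $(0,1]$, and $[\zeta|\cG_N]\to[\zeta|\cG]$ almost surely if $\cG_N$
decreases to $\cG$. Directly from the definition,
\begin{gather}
[(\zeta,\zeta')|\cG]=[\zeta|\cG]\,[\zeta'|\cG\vee\sigma(\zeta)],\label{chain}\\
P(\zeta=z,\ [\zeta|\cG]\leq\delta)\leq\delta,\qquad
\E\big([\zeta|\cG]/[\zeta|\cG']\big)\leq1\quad\text{if $\cG\subset\cG'$}.
\label{small}
\end{gather}

Let $w_1,w_2,\dots$ be independent identically distributed random elements of a
measurable space. Suppose that each $w_k$ has a visible part $v_k=v(w_k)$,
where $v$ is a measurable map into the set of nonempty finite words over a
Polish alphabet. Let $\tau_k$ be the length of the concatenation
$v_1\cdots v_k$. A concatenation is a single word, in which the places where
the pieces were joined are not marked. Define
$$
\cY=\sigma(v_1v_2v_3\cdots),\qquad\cV_k=\sigma(v_1\cdots v_k),\qquad
\cT_N=\cV_N\vee\sigma(w_{N+1},w_{N+2},\dots).
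$$
The $\sigma$-algebras $\cT_N$ decrease and contain $\cY$.

\begin{theorem}\label{th entropy}
If $\chi=0$, then $\bigcap_N\cT_N=\cY$.
\end{theorem}

\begin{proof}
We work on the canonical space of $(w_k)$, with the shift $\theta$. Put
$$
\cT=\bigcap_N\cT_N,\quad\tau^k=(\tau_1,\dots,\tau_k),\quad
\cU_k=\sigma(v_1,\dots,v_k),\quad\cW_k=\sigma(w_1,\dots,w_k).
$$
For $0\leq j<N$, cutting at $\tau_1,\dots,\tau_j$ gives
$$
\cT_N\vee\sigma(\tau^j)=\cU_j\vee\theta^{-j}\cT_{N-j},\qquad
\cY\vee\sigma(\tau^j)=\cU_j\vee\theta^{-j}\cY.
$$
Since $\tau_{j+1}=\tau_j+\tau_1\circ\theta^j$, and $\cU_j$ is independent of
$(w_l)_{l>j}$, Lemma \ref{lem proj}(i) yields
$$
[\tau_{j+1}|\cT_N\vee\sigma(\tau^j)]=[\tau_1|\cT_{N-j}]\circ\theta^j,\qquad
[\tau_{j+1}|\cY\vee\sigma(\tau^j)]=[\tau_1|\cY]\circ\theta^j.
$$
Multiplying over $j<k$, using \eqref{chain} and letting $N\to\infty$, we get
\begin{equation}\label{additive}
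\log\frac{[\tau^k|\cT]}{[\tau^k|\cY]}=\sum_{j=0}^{k-1}I\circ\theta^j,
\qquad\text{where}\quad I=\log\frac{[\tau_1|\cT]}{[\tau_1|\cY]}.
\end{equation}

Next we cut at $\tau_k$ only. For $N>k$,
$$
\cT_N\vee\sigma(\tau_k)=\cV_k\vee\theta^{-k}\cT_{N-k},\qquad
\cY\vee\sigma(\tau_k)=\cV_k\vee\theta^{-k}\cY.
$$
As $\tau^k$ is $\cW_k$-measurable, by Lemma \ref{lem proj}(i) its conditional
law given either of these $\sigma$-algebras is its conditional law given
$\cV_k$. Hence by \eqref{chain}
\begin{equation}\label{endpoint}
\frac{[\tau^k|\cT_N]}{[\tau^k|\cY]}=\frac{[\tau_k|\cT_N]}{[\tau_k|\cY]}
\leq\frac1{[\tau_k|\cY]}.
\end{equation}
By the first inequality in \eqref{small},
$$
\sum_{k\geq1}P\big([\tau_k|\cY]\leq(k\tau_k)^{-2}\big)
\leq\sum_{k\geq1}\sum_{n\geq1}(kn)^{-2}<\infty.
$$
Letting $N\to\infty$ in \eqref{endpoint} and using \eqref{additive} and the
Borel--Cantelli lemma, we obtain that almost surely
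$$
\sum_{j=0}^{k-1}I\circ\theta^j\leq2\log k+2\log\tau_k
\quad\text{for all large $k$}.
$$
By the second inequality in \eqref{small}, $\E e^{-I}\leq1$. In particular the
negative part of $I$ is integrable, and Birkhoff's ergodic theorem gives
$\E I\leq2\chi=0$. Thus the nonnegative variable $e^{-I}-1+I$ has expectation
at most zero, and $I=0$ almost surely.

By \eqref{additive} we now have $[\tau^k|\cT]=[\tau^k|\cY]$. So for each $z$
the variables $P(\tau^k=z|\cT)$ and $P(\tau^k=z|\cY)$ agree almost surely on
$\{\tau^k=z\}$. The event on which they differ belongs to $\cT$, hence they
agree almost surely wherever the first one is positive. Both sum to one over
$z$, so they agree almost surely. This means that $\tau^k$ and $\cT$ are
conditionally independent given $\cY$.

Finally let $A\in\cT$. Then $A\in\cU_k\vee\sigma(w_l:l>k)$. By Lemma
\ref{lem proj}(i) and the monotone class theorem, the conditional probability
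of $A$ given $\cW_k\vee\cY=\cW_k\vee\theta^{-k}\cY$ is measurable with respect
to $\cU_k\vee\theta^{-k}\cY=\cY\vee\sigma(\tau^k)$. Therefore
$$
P(A|\cW_k\vee\cY)=P(A|\cY\vee\sigma(\tau^k))=P(A|\cY).
$$
The left-hand side converges to $\1_A$ as $k\to\infty$, and so $A\in\cY$.
\end{proof}

The entropy of $\tau_1$ was not assumed to be finite. It is infinite, for
example, for the return time of the simple random walk in the plane.

We will use the following facts about an aperiodic Harris recurrent kernel $S$,
see \cite[Theorems 18.1.2, 9.1.6, 5.2.2 and 17.3.2]{MT}.
\begin{enumerate}[(H1)]
\item (Orey's theorem.) $\|\mu S^n-\mu'S^n\|\to0$ for all $\mu$, $\mu'$.
\item Every power of $S$ is aperiodic and Harris recurrent, with the same
$\kappa$.
\item There are a set $C$ with $0<\kappa(C)<\infty$, numbers $m\in\bN$ and
$\delta>0$, and a probability measure $\vartheta$ with $\vartheta(C)=1$, such
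that $S^m(x,\cdot)\geq\delta\vartheta$ for $x\in C$.
\item If $f_1,f_2\geq0$ are $\kappa$-integrable and $\kappa(f_2)>0$, then for
every initial law almost surely
$\sum_{k\leq n}f_1(X_k)/\sum_{k\leq n}f_2(X_k)\to\kappa(f_1)/\kappa(f_2)$.
\end{enumerate}

The next lemma is essentially \cite[Lemma 3.7]{H2}. We include a short proof.

\begin{lemma}\label{lem equiv}
Let Assumption \ref{as ref} hold and let $S$ be aperiodic and Harris recurrent.
Then $\Lambda_\mu\sim\lambda^n\otimes\Lambda_{\mu'}$ for all $\mu$, $\mu'$ and
$n\geq0$.
\end{lemma}

\begin{proof}
For a Borel set $A\subset F^{\bN}$, $x\in E$ and $y\in F^n$ let $\phi_n(x,y)$
be the $\Lambda_{\delta_x}$-measure of the section of $A$ at $y$, and let
$E_n=\{x:\int\phi_n(x,y)\lambda^n(dy)>0\}$. By the Markov property
$\Lambda_\mu(A)=\E_\mu\phi_n(X_n,Y_1,\dots,Y_n)$. So by \eqref{product} we have
$\Lambda_\mu(A)\leq\mu S^n(E_n)$, and $\Lambda_\mu(A)=0$ if and only if
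$\mu S^n(E_n)=0$. The latter statement says that
$\Lambda_\mu\sim\lambda^n\otimes\Lambda_{\mu S^n}$. If $\Lambda_{\mu'}(A)=0$,
then $\mu'S^n(E_n)=0$, and $\Lambda_\mu(A)\leq\|\mu S^n-\mu'S^n\|\to0$ by (H1).
Hence all the $\Lambda_\mu$ are equivalent, and the lemma follows.
\end{proof}

\section{Proof of Theorem \ref{th main}}\label{sec main}

Let Assumption \ref{as ref} hold and let $S$ be aperiodic and Harris recurrent.
Take $C$, $m$, $\delta$, $\vartheta$ from (H3) and put $q=2m$. We sample the
signal at the multiples of $q$, and divide the observations in between into two
blocks:
$$
\bar X_i=X_{qi},\qquad U_i=(Y_{q(i-1)+1},\dots,Y_{qi-m}),\qquad
U_i'=(Y_{qi-m+1},\dots,Y_{qi}).
$$
Let $\bar K(x;dx',dy,dy')$ be the law of $(\bar X_1,U_1,U_1')$ when $X_0=x$.

\begin{lemma}\label{lem split}
There are a kernel $\alpha$ from $E$ to $F^m$ and a probability measure
$\beta\sim\vartheta\otimes\lambda^m$ such that $\alpha(x,\cdot)\sim\lambda^m$
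for $x\in C$, $\alpha(x,\cdot)=0$ for $x\notin C$, and
$$
\bar K(x;dx',dy,dy')\geq\alpha(x,dy)\,\beta(dx',dy')\quad\text{for all $x\in E$}.
$$
\end{lemma}

\begin{proof}
By \eqref{product} the law of $(X_m,U_1)$ for $X_0=x$ is
$g_m(x,z,y)S^m(x,dz)\lambda^m(dy)$ with a positive Borel function $g_m$. Hence
for $x\in C$ the measure $\bar K(x;\cdot)$ dominates
$$
\delta^2\Big(\int_Cg_m(x,z,y)\,g_m(z,x',y')\,\vartheta(dz)\Big)
\vartheta(dx')\lambda^m(dy)\lambda^m(dy').
$$
Let $a_1(x,y)$ be the largest number of the form $1/j$, $j\in\bN$, such that
$$
\vartheta\{z:g_m(x,z,y)\geq1/j\}\geq3/4,
$$
and define $a_2(x',y')$ in the same way from $z\mapsto g_m(z,x',y')$. These are
Borel functions with values in $(0,1]$, and the integral above is at least
$a_1(x,y)a_2(x',y')/2$. We take $\beta$ proportional to
$a_2\,\vartheta\otimes\lambda^m$, and
$\alpha(x,dy)=c\1_C(x)a_1(x,y)\lambda^m(dy)$ with a suitable $c>0$.
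\end{proof}

We now construct $(\bar X_i,U_i,U_i')$ jointly with variables $J_i\in\{0,1\}$.
Given the first $i-1$ steps, with $\bar X_{i-1}=x$, the law of
$(\bar X_i,U_i,U_i')$ restricted to $\{J_i=1\}$ is
$\alpha(x,dy)\beta(dx',dy')$, and restricted to $\{J_i=0\}$ it is the remaining
part of $\bar K(x;\cdot)$. This does not change the law of $(\bar X,Y)$. The
conditional probability of $J_i=1$ is $s(\bar X_{i-1})$, where
$s(x)=\alpha(x,F^m)$ satisfies $0<\kappa(s)<\infty$. By (H2) and L\'evy's
extension of the Borel--Cantelli lemma, almost surely
\begin{equation}\label{Levy}
\sum_{i=1}^\infty s(\bar X_{i-1})=\infty,\qquad
\lim_{n\to\infty}\frac{\sum_{i=1}^nJ_i}{\sum_{i=1}^ns(\bar X_{i-1})}=1.
\end{equation}

Think of each step as drawing first $(J_i,U_i)$ and then $(\bar X_i,U_i')$. If
$J_i=1$, the second draw has law $\beta$, whatever happened before. Thus signal
and observations regenerate together, between the two blocks. To be precise, fix
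$i$ with $P_\mu(J_i=1)>0$, let $i=i_0<i_1<\dots$ be the successive indices from
$i$ on at which $J=1$, and set
\begin{equation}\label{cycles}
w_k=(\bar X_{j-1},U'_{j-1},U_j)_{i_{k-1}<j\leq i_k},\qquad
v_k=(U'_{j-1},U_j)_{i_{k-1}<j\leq i_k}.
\end{equation}
Under $P_\mu(\cdot\,|J_i=1)$ the $w_k$ are independent and identically
distributed, with a law that depends neither on $\mu$ nor on $i$, and they are
independent of $\cF^Y_{qi-m}$. The $v_k$ are words over the alphabet
$F^m\times F^m$. We are in the situation of Theorem \ref{th entropy}, with
$\tau_k=i_k-i_0$.

\begin{lemma}\label{lem zero}
If Assumption \ref{as rec} holds, then $\chi=0$ for these $\tau_k$.
\end{lemma}

\begin{proof}
Let \eqref{log} hold for the initial law $\mu_0$. Splitting $L_n(D)$ according
to residues modulo $q$, we find $j\in\{0,\dots,q-1\}$ such that, for the
initial law $\mu=\mu_0S^j$,
$$
\limsup_{n\to\infty}\frac1{\log n}\sum_{i\leq n}\1_D(\bar X_i)=\infty
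$$
with positive probability. By (H4) for $S^q$ and by \eqref{Levy}, the same is
true with $J_i$ in place of $\1_D(\bar X_i)$. Therefore
$\limsup_kk/\log\tau_k=\infty$ with positive probability, and $\chi=0$ by Lemma
\ref{lem chi}.
\end{proof}

\begin{proposition}\label{prop tail}
If Assumption \ref{as rec} holds, then for every $\mu$
$$
\cX:=\bigcap_{n\geq0}\big(\cF^Y_\infty\vee\sigma(\bar X_j:j\geq n)\big)
=\cF^Y_\infty\quad\text{under $P_\mu$}.
$$
\end{proposition}

\begin{proof}
Let $A\in\cX$, and fix $i$ with $P_\mu(J_i=1)>0$. We first work under
$P_\mu(\cdot\,|J_i=1)$, with $\cY$ and $\cT_N$ defined from \eqref{cycles}.
Then $\cF^Y_\infty=\cF^Y_{qi-m}\vee\cY$. The event $\{i_N\leq n\}$ belongs to
$\cT_N$, and on it the sequence $(\bar X_j)_{j\geq n}$ is $\cT_N$-measurable.
Hence $A\cap\{i_N\leq n\}\in\cF^Y_{qi-m}\vee\cT_N$ for every $n$, and so
$A\in\cF^Y_{qi-m}\vee\cT_N$ for every $N$. By Lemma \ref{lem proj}(ii), Lemma
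\ref{lem zero} and Theorem \ref{th entropy} we get $A\in\cF^Y_{qi-m}\vee\cY$.
In other words, there is an event $A_i\in\cF^Y_\infty$ such that
\begin{equation}\label{Ai}
\1_A=\1_{A_i}\quad\text{$P_\mu$-almost surely on $\{J_i=1\}$}.
\end{equation}

It remains to show that $A_i$ does not depend on $i$. The law of $Y$ restricted
to the event $\{J_i=J_{i+1}=1\}$ is the product of three measures. The first
one, for the observations up to and including the block $U_i$, is
$$
\int_CP_\mu\big(\bar X_{i-1}\in dx,\ (Y_1,\dots,Y_{q(i-1)})\in\cdot\,\big)
\otimes\alpha(x,\cdot).
$$
It is equivalent to $\lambda^{qi-m}$ by \eqref{product}, because
$P_\mu(\bar X_{i-1}\in C)>0$. The second one, for $(U_i',U_{i+1})$, is
$\int\beta(dx,\cdot)\otimes\alpha(x,\cdot)\sim\lambda^q$, since
$\vartheta(C)=1$. The third one, for the remaining observations, is
$\int\beta(dx,\cdot)\otimes\Lambda_{\delta_x}\sim\lambda^m\otimes\Lambda_\vartheta$.
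By Lemma \ref{lem equiv} the product is equivalent to $\Lambda_\mu$.

In particular $P_\mu(J_{i+1}=1)>0$. By \eqref{Ai} the symmetric difference of
$A_i$ and $A_{i+1}$ is a null set for the product, hence it is a $P_\mu$-null
set. Thus the indices $i$ with $P_\mu(J_i=1)>0$ form a half-line, and the
corresponding events $A_i$ all coincide almost surely. By \eqref{Levy} the
events $\{J_i=1\}$ cover a set of full probability, and \eqref{Ai} gives
$A\in\cF^Y_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th main}]
The equivalence of the $\Lambda_\mu$ is in Lemma \ref{lem equiv}. Put
$\cG_n=\cF^Y_\infty\vee\sigma(X_k:k\geq n)$. Given $\cF_n$, the law of the
future signal and observations depends only on $X_n$. Hence for bounded
$\cF_r$-measurable $\zeta$ and $n\geq r$
\begin{equation}\label{Markov}
\E_\mu(\zeta|\cG_n)=\E_\mu(\zeta|\cF^Y_n\vee\sigma(X_n)).
\end{equation}
Letting $n\to\infty$ along the multiples of $q$, we see that
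$\E_\mu(\zeta|\bigcap_n\cG_n)$ is $\cX$-measurable. Such $\zeta$ are dense in
$L_1$, so \eqref{exchange} follows from Proposition \ref{prop tail}.

The passage from \eqref{exchange} to stability is the usual one, see
\cite{BCL} and \cite[Section 5]{H2}. Comparing both initial laws with their
average, we may assume that $d\mu=f\,d\mu'$ with a bounded $f$. Set
$$
M_n=\E_{\mu'}(f(X_0)|\cF^Y_n\vee\sigma(X_n)),\qquad
M_n'=\E_{\mu'}(f(X_0)|\cF^Y_n).
$$
The Bayes formula gives
$M_n'\pi^\mu_n(\varphi)=\E_{\mu'}(M_n\varphi(X_n)|\cF^Y_n)$ for bounded Borel
$\varphi$. Since the total variation norm is a supremum over a countable family
of such functions,
\begin{equation}\label{Bayes}
M_n'\,\|\pi^\mu_n-\pi^{\mu'}_n\|\leq\E_{\mu'}\big(|M_n-M_n'|\,\big|\,\cF^Y_n\big).
\end{equation}
By \eqref{Markov}, \eqref{exchange} and martingale convergence, both $M_n$ and
$M_n'$ tend almost surely to $\E_{\mu'}(f(X_0)|\cF^Y_\infty)$. This limit is
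the density of $\Lambda_\mu$ with respect to $\Lambda_{\mu'}$, so it is
positive. For every $r$, the upper limit of the right-hand side of
\eqref{Bayes} is at most
$\E_{\mu'}(\sup_{n\geq r}|M_n-M_n'|\,|\cF^Y_\infty)$, which tends to zero as
$r\to\infty$ by dominated convergence. This proves the theorem.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop Green}]
The statement concerns only the signal, so we may take for $F$ a single point
and use the construction above. Let $S^l(x,\cdot)\geq\delta'\vartheta'$ for
$x\in D$. By (H2), each residue class modulo $q$ contains an integer $r\geq l$
with $\vartheta'S^{r-l}(s)>0$. Fix one in each class. There is $c>0$ such that
$S^rs\geq c\1_D$ for these $q$ integers $r$. For each $k$ take the one for
which $q$ divides $k+r$; then $c\,\mu S^k(D)\leq\mu S^{k+r}(s)$. A given
multiple of $q$ arises from at most $q$ values of $k$. Hence for large $n$
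$$
\frac cq\sum_{k=1}^n\mu S^k(D)\leq\E_\mu\sum_{i=1}^nJ_i
\leq\sum_{k\geq0}P(\tau_k\leq n)\leq\sum_{k\geq0}P(\tau_1\leq n)^k
=\frac1{P(\tau_1>n)}.
$$
By \eqref{Green} and Lemma \ref{lem chi} we get $\chi=0$. Since $J_i=1$ implies
$\bar X_{i-1}\in C$, we have $L_{qi_k}(C)\geq k$, and so \eqref{log} holds for
the set $C$.
\end{proof}

\section{Proof of Theorem \ref{th sharp}}\label{sec sharp}

If Assumption \ref{as rec} holds, then the filter is stable by Theorem
\ref{th main}. Suppose that it fails. We call $r,\,r+\zeta_r,\dots$, obtained
by iterating the map $j\mapsto j+\zeta_j$, the $\zeta$-orbit of $r$. (Random
graphs formed by such orbits are studied in \cite{HS,BS}.) If $R_0=r$, then
$n+R_n$ is the first point of this orbit which exceeds $n$.

From now on $R_0=1$, and $1=T_0<T_1<\dots$ is the $\zeta$-orbit of $1$. The
pairs $(\zeta_{T_l},Y_{T_l})$, $l\geq0$, are independent copies of
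$(\zeta_1,Y_1)$. Let $\chi$ be given by \eqref{chi} with $\tau_k=T_k-1$. The
set $D=\{1\}\times\bN$ has finite invariant measure, because
$p_1\kappa(D)\leq\kappa(\{(1,1)\})$, and it is visited exactly at the times
$\tau_k$. Hence
\begin{equation}\label{inverse}
\limsup_{n\to\infty}L_n(D)/\log n=1/\chi\quad\text{(a.s.)},
\end{equation}
and our supposition gives $\chi>0$.

\begin{lemma}\label{lem renewal}
Let $u(n)=\sum_{k\geq0}P(\tau_k=n)$. There is a constant $c$ such that
$u(n)\leq c\,n^{-2/3}$ for $n\geq1$.
\end{lemma}

\begin{proof}
Put $\bar p_n=P(\zeta_1>n)$. As $\chi>0$, Lemma \ref{lem chi} shows that
$\bar p_n\log n\to\infty$. By monotonicity $p_l\leq1/l$. If $\tau_k=n$, then
one of the $k$ summands is at least $n/k$, and the others are at most $n$.
Conditioning on the others, we get
$$
u(n)\leq\sum_{k\geq1}\frac{k^2}n(1-\bar p_n)^{k-1}\leq\frac2{n\bar p_n^3},
$$
which proves the lemma.
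\end{proof}

Let $f(l|y)=P(\zeta_1=l|Y_1=y)$, and let $H_\eps=-\E\log f(\zeta_1|Y_1)$ be the
conditional entropy of $\zeta_1$ given $Y_1$. Since
$\zeta_1=\lfloor Y_1+1/2\rfloor-\lfloor\eps\gamma_1+1/2\rfloor$, it is at most
the entropy of $\lfloor\eps\gamma_1+1/2\rfloor$. Thus $H_\eps<\infty$, and
$H_\eps\to0$ as $\eps\to0$. It is therefore enough to prove \eqref{unstable}
when
\begin{equation}\label{H}
H_\eps<\chi/3.
\end{equation}
Set $\Phi_i=\prod_{l<i}f(\zeta_{T_l}|Y_{T_l})$. By the law of large numbers
$i^{-1}\log\Phi_i\to-H_\eps$, and \eqref{H} implies
\begin{equation}\label{series}
\sum_{i\geq0}T_i^{-1/3}\,\Phi_i^{-1}<\infty\quad\text{(a.s.)}.
\end{equation}

Introduce variables $\zeta_j'$, $j\geq1$, which given $(\zeta,Y)$ are
independent with laws $f(\cdot|Y_j)$. Then $(\zeta',Y)$ has the law of
$(\zeta,Y)$, and the triples $(\zeta_j,Y_j,\zeta_j')$ are independent. Let
$A^N_i$ be the event that the $\zeta'$-orbit of $N$ meets the set
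$\{T_0,T_1,\dots\}$ for the first time at $T_i$, and put
$$
h^N_i=P(A^N_i|\zeta,Y),\qquad\Delta_N=\sum_{i\geq0}h^N_i/\Phi_i.
$$

\begin{lemma}\label{lem Delta}
As $N\to\infty$, we have $\Delta_N\to0$ in probability.
\end{lemma}

\begin{proof}
Let $\cH=\sigma(\zeta_{T_l},Y_{T_l}:l\geq0)$. The $T_i$ and $\Phi_i$ are
$\cH$-measurable. The variables generating $\cH$ are found by inspecting only
the sites $T_0,T_1,\dots$. Hence, given $\cH$, the $\zeta_j'$ at all other
sites are independent with law $(p_l)$. Given the $T_l$, the event $A^N_i$
depends only on these other sites. Its conditional probability is therefore at
most the probability that an independent renewal sequence started from $N$ hits
$T_i$, that is,
$$
\E(h^N_i|\cH)\leq u(T_i-N),
$$
where $u$ vanishes on negative integers. Let $\Omega_N\in\cH$ be the event that
no $T_i$ lies in $[N,N+\sqrt N]$. By Lemma \ref{lem renewal},
$1-P(\Omega_N)=O(N^{-1/6})$. On $\Omega_N$, every $T_i\geq N$ satisfies
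$T_i-N\geq\sqrt{T_i}/2$, as one sees by considering $T_i\leq2N$ and $T_i>2N$
separately. Thus on $\Omega_N$
$$
\E(\Delta_N|\cH)\leq2c\sum_{i:\,T_i\geq N}T_i^{-1/3}\,\Phi_i^{-1}.
$$
The right-hand side tends to zero almost surely by \eqref{series}. Hence
$\E(1\wedge\Delta_N)\to0$.
\end{proof}

Let $\varpi^r_n$ be the first marginal of $\pi^r_n$. It is the conditional law,
given $(\zeta,Y)$, of the distance from $n$ to the first point exceeding $n$ in
the $\zeta'$-orbit of $r$. We claim that almost surely
\begin{equation}\label{compare}
\varpi^N_n(R_n)\leq\Delta_N\,\varpi^1_n(R_n)\quad\text{for all $n\geq0$}.
\end{equation}
Fix $n$ and $(\zeta,Y)$, and let $k$ be such that $T_k=n+R_n$. For $i\leq k$
put $z_i=\varpi^{T_i}_n(R_n)$. This is the conditional probability that the
first point exceeding $n$ in the $\zeta'$-orbit of $T_i$ is $T_k$, an event
which depends only on the $\zeta_j'$ with $j\geq T_i$. The $\zeta'$-orbit of
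$1$ begins with $T_0,\dots,T_i$ with conditional probability $\Phi_i$. This
event, like $A^N_i$, depends only on the $\zeta_j'$ with $j<T_i$. Moreover, if
the $\zeta'$-orbit of $N$ contains $T_k$, then $A^N_i$ occurs for some
$i\leq k$. By conditional independence,
$$
\varpi^1_n(R_n)\geq\Phi_iz_i\quad\text{for each $i\leq k$},\qquad
\varpi^N_n(R_n)\leq\sum_{i\leq k}h^N_iz_i,
$$
and \eqref{compare} follows.

Since $\varpi^1_n$ is the conditional law of $R_n$ given $Y$, from
\eqref{compare} we get
$$
\E\sum_{j\geq1}\varpi^1_n(j)\wedge\varpi^N_n(j)
=\E\Big(1\wedge\frac{\varpi^N_n(R_n)}{\varpi^1_n(R_n)}\Big)
\leq\E(1\wedge\Delta_N).
$$
Consequently $\E\|\pi^1_n-\pi^N_n\|\geq2-2\E(1\wedge\Delta_N)$ for all $n$.
Lemma \ref{lem Delta} now gives \eqref{unstable}, and Theorem \ref{th sharp} is
proved.

\begin{proof}[Proof of Remark \ref{rem examples}]
In view of \eqref{inverse} and \eqref{H} we only have to find $\chi$. For
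$A>0$,
\begin{equation}\label{lower}
P(\tau_k\leq e^{Ak})\leq\exp\big(-kP(\zeta_1>e^{Ak})\big).
\end{equation}
In (i) the tail $P(\zeta_1>n)$ is of order $(\log n)^{-a}$. If $a\geq1$, then
$\chi=0$ by Lemma \ref{lem chi}. If $a<1$, then \eqref{lower} is summable in
$k$ for every $A$, so $\chi=\infty$.

In (ii) let first $A<c$, $r>1$ and $k_j=\lceil r^j\rceil$. For $k=k_j$ the
bound \eqref{lower} is $j^{-c/A+o(1)}$, which is summable, so $\chi\geq A/r$.
Next let $A>c$ and $k_j=j^{3j}$. The events that all summands with indices in
$(k_{j-1},k_j]$ are at most $e^{Ak_j}$ are independent and have probabilities
$j^{-c/A+o(1)}$, so infinitely many of them occur. The probability that one of
the first $k_{j-1}$ summands exceeds $e^{Ak_j}$ is $O(j^{-3}\log j)$. Hence
$\tau_{k_j}\leq k_je^{Ak_j}$ infinitely often, and $\chi\leq A$. Thus $\chi=c$.
\end{proof}

\section{Proof of Theorems \ref{th jump} and \ref{th Polya}}

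\begin{proof}[Proof of Theorem \ref{th jump}]
By uniqueness of the solution to \eqref{system}, given the past up to time $t$
the process $(X_{t+s},Y_{t+s}-Y_t)_{s\geq0}$ has the law of the solution
started from $X_t$. So $X_n$ and the paths
$(Y_{n-1+s}-Y_{n-1})_{s\in[0,1]}$ form a model as in Section \ref{sec results},
with $F$ the Skorokhod space. Let $\lambda$ be the law on $[0,1]$ of the L\'evy
process $V_t+\int_0^t\int_{\frZ_1}\frz\,\tilde N_1(d\frz,ds)$. We fix $X_0=x$
and show that $K(x;\cdot)\sim S(x,\cdot)\otimes\lambda$.

Under alternative (i) of Assumption \ref{as SDE}, $X$ is independent of
$(V,N_1)$ and $B(X_t)$ is almost surely bounded on $[0,1]$. By the
Cameron--Martin theorem the conditional law of $Y$ given $X$ is equivalent to
$\lambda$, which gives the claim.

Under alternative (ii) set
$$
\psi=\big(\sigma^*(\sigma\sigma^*)^{-1}(b-\rho B),\,B\big),\qquad
(\tilde W_t,\tilde V_t)=(W_t,V_t)+\int_0^{t\wedge\varsigma}\psi(X_s)\,ds,
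$$
where $\varsigma=\inf\{t:|X_t|\geq r\}$ and $r>0$. The integrand is bounded. By
Girsanov's theorem there is a probability measure $Q\sim P$ under which
$(\tilde W,\tilde V,N_0,N_1)$ has on $[0,1]$ the law that $(W,V,N_0,N_1)$ has
under $P$. Up to and including time $\varsigma$, the pair $(X,Y)$ coincides
with the solution of \eqref{system} with $b=0$, $B=0$, driven by
$(\tilde W,\tilde V,N_0,N_1)$. Hence the laws on $[0,1]$ of the solutions with
and without drifts are equivalent on the set of paths whose first component
stays in the open ball of radius $r$. As $r$ is arbitrary, they are equivalent.
Without drifts, $X_1$ is the sum of the nondegenerate Gaussian vector
$\sigma W_1$ and a vector which, together with $Y$, is independent of $W$, and
$Y$ has law $\lambda$. Thus $K(x;\cdot)$ is equivalent to the product of the
Lebesgue measure and $\lambda$, and the claim follows again.

Therefore Theorem \ref{th main} applies. In particular the laws of $Y$ are
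equivalent. Define $M_t$ and $M_t'$ for rational $t\geq0$ as in its proof.
Identity \eqref{Markov} holds in continuous time as well, so $M$ is a bounded
reverse martingale, while $M'$ is a bounded martingale. Both converge almost
surely as $t\to\infty$ along the rationals, and the limits are those along the
integers, which we know to be equal and positive. The argument following
\eqref{Bayes} then gives $\|\pi^\mu_t-\pi^{\mu'}_t\|\to0$ along the rationals.
The filters are weakly right-continuous, and the total variation distance is
lower semicontinuous under weak convergence, so \eqref{stable} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th Polya}]
(i) Here $(X_n)$ is a random walk whose steps have mean zero, finite variance
and a bounded, continuous, strictly positive density. So every ball is small,
the chain is aperiodic, and the Lebesgue measure is invariant. By the
Chung--Fuchs theorem the walk returns infinitely often to the unit ball around
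its starting point. From this ball any given set of positive Lebesgue measure
is reached in one step with probability bounded away from zero. Hence the chain
is Harris recurrent. By the local limit theorem for densities,
$P(|X_n|\leq1)\geq c\,n^{-d/2}$ for $X_0=0$ and large $n$, with some $c>0$. As
$d\leq2$, this gives \eqref{Green}, and we apply Proposition \ref{prop Green}
and Theorem \ref{th jump}.

(ii) Let first $X_0=0$, and for $k\geq1$ put
$$
t_k=k^2,\qquad u_k=\frac{X_{t_k}}{|X_{t_k}|},\qquad
A_k=\frac{Y_{t_{k+1}}-Y_{t_k}}{t_{k+1}-t_k}\in\bR^{d\times d}.
$$
We have $P(|X_{t_k}|\leq k^{3/5})=O(k^{-2d/5})$, which is summable for
$d\geq3$. By Gaussian tail estimates, the oscillations of $X$ and $V$ on
$[t_k,t_{k+1}]$ are almost surely at most $k^{11/20}$ for large $k$. It follows
that almost surely $|u_{k+1}-u_k|\to0$ and $|A_k-u_ku_k^*|\to0$. So the
probability of
$$
\Gamma_j=\{|u_{k+1}-u_k|\leq1/9\text{ and }|A_k-u_ku_k^*|\leq1/9
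\text{ for all }k\geq j\}
$$
tends to one. Fix a unit vector $e$. The probability of $\{e\cdot u_j\geq1/2\}$
is positive and does not depend on $j$. Hence we can choose $j$ with
$P(\Gamma_j|\,e\cdot u_j\geq1/2)\geq1-\delta/4$.

Define $e_j=e$ and $e_{k+1}=A_ke_k$ for $k\geq j$, so that $e_k$ is a function
of the increments of $Y$ on $[t_j,t_k]$. On
$\Gamma_j\cap\{e\cdot u_j\geq1/2\}$ we have
\begin{equation}\label{track}
e_k\cdot u_k\geq|e_k|/2>0\quad\text{for all $k\geq j$}.
\end{equation}
Indeed, if this holds for $k$ and $c=e_k\cdot u_k$, then
$|e_{k+1}-cu_{k+1}|\leq|e_k|/9+c/9\leq c/3$. Therefore
$e_{k+1}\cdot u_{k+1}\geq2c/3$ and $|e_{k+1}|\leq4c/3$, which is \eqref{track}
for $k+1$.

Now take $t_j$ as the origin of time. Let $\mu$ be the law of $X_{t_j}$
conditioned on $e\cdot u_j\geq1/2$, and let $\mu'$ be its image under
$x\mapsto-x$. Since $B$ is even, $Y$ has the same law for both initial laws,
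and $\pi^{\mu'}_t$ is the image of $\pi^\mu_t$ under $x\mapsto-x$. Testing with
the odd function $\varphi_k(x)=\operatorname{sgn}(e_k\cdot x)$ at
$t=t_k-t_j$, and using \eqref{track}, we obtain
$$
\E\|\pi^\mu_t-\pi^{\mu'}_t\|\geq2\,\E\,\pi^\mu_t(\varphi_k)
\geq2(1-\delta/2)=2-\delta.
$$
As $Y$ has the same law in both cases, the left-hand side is, for every $t$,
the total variation distance between the two laws of $(X_t,(Y_s)_{s\leq t})$.
By the Markov property it is nonincreasing in $t$. Hence the estimate holds for
all $t\geq0$.
\end{proof}

\end{document}
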